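\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem 2.9 (Main Theorem)}
\theoremstyle{definition}
\newtheorem{defrem}[theorem]{Definition-Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Partial derivatives of a vector space of forms: the $h$-vectors of level algebras, up to a constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
ABSTRACT. Let $V$ be a vector space of forms of degree $e$, and let $h_j$ be the dimension of the space spanned in degree $j$ by their partial derivatives. We determine the possible sequences $(1,h_1,\dots,h_e)$ up to a factor that depends only on $e$, and not on the number of variables or on $\dim V$.

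In algebraic terms, we give an explicit finite system of inequalities that holds for every level $h$-vector of socle degree $e$. Conversely, every sequence of positive integers that satisfies these inequalities with a factor $K(e)$ to spare is a level $h$-vector. The inequalities come from a version of Pl\"unnecke's theorem for graded modules.

We also prove a finer criterion for each fixed type $t\geq2$, and an extension to arbitrary socle-vectors. Finally, we show that the least next to last entry of a level $h$-vector of codimension $r$ and type $t$ has order of magnitude $\max\{r/t,\ r^{(e-1)/(2e-3)},\ t^{(e-1)/e}\}$.

\medskip\noindent
Math. Subject Class.: 13E10 (Primary); 13D40, 13H10 (Secondary).\\
Key words and phrases: level algebra; $h$-vector; socle-vector; partial derivatives; Pl\"unnecke's inequality.

\section{Introduction and preliminary results}

Take $t$ linearly independent forms of degree $e$, in any number of variables, and count their independent partial derivatives in each degree. Which sequences $(1,h_1,\dots,h_{e-1},t)$ can be obtained? If differentiation is replaced by multiplication, Macaulay's theorem gives a complete answer. For derivatives, the question amounts to classifying the $h$-vectors of level algebras, and it is open. In this paper we answer it for all degrees, all numbers of variables and all $t$, up to a multiplicative constant depending on $e$ alone.

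Let $k$ be any field and $R=k[x_1,\dots,x_r]$. The {\it $h$-vector} of a standard graded artinian algebra $A=R/I$ is $h=(1,h_1,\dots,h_e)$, where $h_j=\dim A_j$ and $h_e\neq0$. We call $h_1$ the {\it codimension} and $e$ the {\it socle degree}. The {\it socle-vector} $(0,s_1,\dots,s_e)$ lists the dimensions of the graded pieces of the annihilator of $A_1$. If $s_j=0$ for all $j<e$, then $A$ and $h$ are called {\it level} of {\it type} $t=h_e$. Level algebras of type 1 are called {\it Gorenstein}.

\medskip
{\bf Macaulay duality.} Let $R$ act on $S=k[y_1,\dots,y_r]$ by contraction: $x^\alpha\circ y^\beta$ is $y^{\beta-\alpha}$ if $\beta\geq\alpha$, and $0$ otherwise. In characteristic zero this is differentiation, after a rescaling of the monomials. Graded artinian quotients $A=R/I$ correspond to finitely generated graded submodules $M\subseteq S$, through $I=\mathrm{Ann}(M)$. One has $h_j=\dim M_j$, and $s_j$ is the number of minimal generators of $M$ of degree $j$ (see [IK], Appendix A). Thus $A$ is level exactly when $M$ is generated by forms of degree $e$.

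\medskip
Level $h$-vectors are classified in codimension 2 [Ia2], and Gorenstein ones in codimension 3 [St]. In general they are very irregular: they need not be unimodal [St, Za2], and they can have many valleys [Bo]. We refer to [GHMS] for the classification problem and the classical necessary conditions. These include Macaulay's bound, Stanley's inequalities $h_i\leq h_jh_{i+j}$ [St2], and Theorem \ref{ghms} below.

Two approximate results are close in spirit to ours. Migliore, Nagel and Zanello [MNZ] found the asymptotic minimum of each single entry of a Gorenstein $h$-vector of given socle degree, as the codimension grows. S\"oderberg [So] studied the $h$-vectors of level {\it modules} over a fixed polynomial ring up to rational multiples, an operation that does not preserve the condition $h_0=1$. As far as we know, no description of the whole set of level $h$-vectors was available, even an approximate one.

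Our starting point is the following theorem of Zanello, whose case $t=2$ is due to Iarrobino [Ia]. We will not need it in our proofs.

\begin{theorem}[{[Za], Theorem 2.9}]\label{za}
Let $A$ be level of type $t$ and socle degree $e$ over an infinite field, and let $1\leq c<t$. The $h$-vector $H$ of a generic type $c$ level quotient of $A$ of socle degree $e$ satisfies
$$H_u\geq\frac{(t-c)h_{e-u}+(ct-1)h_u}{t^2-1}\qquad(1\leq u\leq e).$$
\end{theorem}

Zanello proposed this as a tool for classifying level $h$-vectors of arbitrary type. He deduced that a level $h$-vector $(1,r,\dots,a,t)$ with $r\leq7$ has $a\geq r$, and asked for a sharp lower-bound for $a$ in terms of $r$ and $t$. We now describe our answer to the classification problem.

\begin{defrem}\label{adm}
Fix $e$. For $1\leq i\leq e-1$, $1\leq j\leq e$ and real numbers $c,w\geq1$, let $B_j(i;c,w)=\max\{L_j,L'_j\}$, where
$$L_j=\begin{cases}(cw)^{j/i},&j\leq i,\\ c\,w^{(e-j)/(e-i)},&j\geq i,\end{cases}
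\qquad
L'_j=\begin{cases}w^{j/(e-i)},&j\leq e-i,\\ c^{1-(e-j)/i}\,w^{(e-j)/i},&j\geq e-i.\end{cases}$$
On a logarithmic scale, $L$ and $L'$ are two broken lines from $(0,1)$ to $(e,c)$. The first has its corner at $(i,cw)$, and the second at $(e-i,w)$. For $i=e$ we allow only $w=1$, and set $B_j(e;c,1)=c^{j/e}$. In all cases $B_j\geq1$, $B_i=cw$ and $B_e=c$.

Let $K\geq1$. A sequence $(1,h_1,\dots,h_e)$ is {\it $K$-admissible} if, for every $i\in\{1,\dots,e\}$, there is a factorization $h_i=cw$, with $c$ and $w$ as above, such that
$$h_j\geq K\,B_j(i;c,w)\qquad\text{for all } j\in\{1,\dots,e\},\ j\neq i.$$
For each $i$, this asks that finitely many upper and lower bounds on the single number $w$ be compatible. So admissibility is a finite system of inequalities, each involving at most three entries. For $e=3$ and $e=4$ they are listed in Example \ref{small}.
\end{defrem}

\begin{main}
For every $e\geq2$ there is a constant $K=K(e)$ such that the following hold over every field, for every sequence of positive integers $h=(1,h_1,\dots,h_e)$.
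\begin{itemize}
\item[(i)] If $h$ is level, then $h$ is $1$-admissible.
\item[(ii)] If $h$ is $1$-admissible, then there is a level $h$-vector $h'$ of type $h_e$ with $h_j\leq h'_j\leq Kh_j$ for all $j$.
\item[(iii)] If $h$ is $K$-admissible, then $h$ is level.
\end{itemize}
\end{main}

So the logarithms of the level $h$-vectors lie in an explicit polyhedral cone, and every sequence whose logarithm is far enough inside that cone is level (Corollary \ref{cone}). Part (iii) requires a large type. Theorem \ref{fixed} gives a criterion for each fixed type $t\geq2$, and its proof also shows that Theorem \ref{za} is nearly attained for all the $h$-vectors covered by that criterion. Theorem \ref{next} answers Zanello's question up to a constant, and Corollary \ref{socle} treats arbitrary socle-vectors.

The classification is not exact. Some constant is unavoidable in (iii), since $(1,2,4,\dots,2^e)$ is $1$-admissible and violates Macaulay's bound. Our constant is large, and our sufficient conditions say nothing about small codimension, for instance about codimension 3 and type 2.

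Several ideas come from other fields. Theorem \ref{plu} is a linear analogue of Pl\"unnecke's inequality [Pl]. Its proof adapts two arguments of Petridis [Pe, Pe2]; linear versions of Pl\"unnecke-type estimates in division rings were given by Lecouvey [Le]. The tensor power trick used in Theorem \ref{nec} is standard in additive combinatorics. The forms of Definition-Remark \ref{block} are the products of maximally entangled pairs familiar from quantum information theory, and they generalize Stanley's construction [St] and [Za], Example 2.11. Logarithmic cones have been used in a similar way in extremal graph theory [BRST].

We close this section with two known results.

\begin{theorem}[{[GHMS], Lemma 2.8 and Theorem 2.10}]\label{ghms}
Let $M$ be generated by linearly independent forms $F_1,\dots,F_t$ of degree $e$. Let $M^{(\beta)}$ be the submodule generated by $F_1,\dots,F_\beta$, and let $J_\beta=\{g\in R:g\circ F_\beta\in M^{(\beta-1)}\}$. Then
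$$\dim M_j=\sum_{\beta=1}^t\dim(R/J_\beta)_{e-j}.$$
\end{theorem}

\begin{proof}
The map $g\mapsto g\circ F_\beta$ identifies $(R/J_\beta)_{e-j}$ with $M^{(\beta)}_j/M^{(\beta-1)}_j$.
\end{proof}

\begin{theorem}[Poincar\'e--Miranda]\label{pm}
Let $f:[0,a_1]\times\dots\times[0,a_e]\to\mathbb R^e$ be continuous. Suppose that, for every $j$, we have $f_j\leq0$ on the face $\lambda_j=0$ and $f_j\geq0$ on the face $\lambda_j=a_j$. Then $f$ has a zero.
\end{theorem}

\begin{proof}
See [Mi].
\end{proof}

\section{The main result}

We first prove that admissibility is necessary. All modules are graded, with finite dimensional graded pieces. If $Z$ is a subspace of one graded piece, $R_aZ$ denotes the span of the products of its elements by forms of degree $a$.

\begin{lemma}\label{pet}
Let $N$ be an $R$-module and let $\kappa>0$. Suppose that no nonzero element of $N_d$ is annihilated by $R_1$, and that $\dim R_1Q\geq\kappa\dim Q$ for every subspace $Q\subseteq N_{d+1}$. Then $\dim R_1N_d\geq\kappa\dim N_d$.
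\end{lemma}

\begin{proof}
We may assume $N_d\neq0$. Choose a nonzero subspace $Z\subseteq N_d$ for which $\theta=\dim R_1Z/\dim Z$ is minimal, and let $Q=R_1Z\neq0$. It suffices to show that $\theta\geq\kappa$. Put
$$Z_p=\{z\in Z: x_pz\in x_1Z+\dots+x_{p-1}Z\}.$$
Then $\dim Q=\sum_p(\dim Z-\dim Z_p)$. Since the variables commute, $x_p$ maps the subspace $R_1Z_p$ of $Q$ into $x_1Q+\dots+x_{p-1}Q$. Also $\dim R_1Z_p\geq\theta\dim Z_p$, by minimality. Therefore
$$\dim R_1Q\leq\sum_p(\dim Q-\dim R_1Z_p)\leq\theta\sum_p(\dim Z-\dim Z_p)=\theta\dim Q.$$
Hence $\theta\geq\kappa$.
\end{proof}

\begin{theorem}\label{plu}
Let $W$ be a subspace of a graded piece of an $R$-module $N$, and let $i\geq1$ and $\kappa>0$. If $\dim R_iZ\geq\kappa^i\dim Z$ for every subspace $Z\subseteq W$, then
$$\dim R_aW\geq\kappa^a\dim W\qquad(0\leq a\leq i).$$
\end{theorem}

\begin{proof}
We may assume that $N$ is generated by $W=N_0$. A {\it cut} is a sequence $Y=(Y_0,\dots,Y_i)$ of subspaces $Y_s\subseteq N_s$, with $Y_i=0$. Set
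$$P_0=N_0/Y_0,\qquad P_s=(R_1Y_{s-1}+Y_s)/Y_s\quad(1\leq s\leq i),$$
and define the {\it weight} of the cut to be $\sum_s\kappa^{-s}\dim P_s$. Only finitely many weights occur. Among the cuts of least weight, choose one with $\sum_s\dim Y_s$ minimal.

\smallskip
{\it Claim.} $P_s=0$ for $0<s<i$.

{\it Proof of claim.} Suppose $P_s\neq0$. Let $E$ be the submodule generated by $Y_{s-1}$ and $Y_s$, modulo the submodule generated by $Y_s$. Then $E_{s-1}=Y_{s-1}$ and $E_s=P_s$.

Let $Q=\widetilde Q/Y_s$ be a subspace of $P_s$. If we replace $Y_s$ by $\widetilde Q$, then $\dim P_s$ decreases by $\dim Q$. The dimension of $P_{s+1}$ increases by at most $\dim(R_1\widetilde Q/R_1Y_s)$, which is the dimension of $R_1Q$ in $E$. The other spaces $P_l$ do not change. Since the weight cannot decrease, $\dim R_1Q\geq\kappa\dim Q$.

Now let $Y'=\{y\in Y_{s-1}:R_1y\subseteq Y_s\}$. It is a submodule of $E$, and it is a proper subspace of $Y_{s-1}$ because $P_s\neq0$. Lemma \ref{pet}, applied to $E/Y'$ in degree $s-1$, gives
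$$\dim P_s\geq\kappa\dim(Y_{s-1}/Y').$$
If we replace $Y_{s-1}$ by $Y'$, then $P_s$ becomes zero, and $\dim P_{s-1}$ increases by at most $\dim(Y_{s-1}/Y')$. So the weight does not increase, while $\sum_l\dim Y_l$ decreases. This contradiction proves the claim.

\smallskip
By the claim, $R_1Y_{s-1}\subseteq Y_s$ for $0<s<i$. Hence $P_i=R_1Y_{i-1}$ contains $R_iY_0$, and the least weight is at least
$$\dim(W/Y_0)+\kappa^{-i}\dim R_iY_0\geq\dim W.$$
On the other hand, the cut with $Y_s=N_s$ for $s<a$ and $Y_s=0$ for $s\geq a$ has weight $\kappa^{-a}\dim R_aW$. The theorem follows.
\end{proof}

Taking $W=(R/J)_0$, we recover a well-known weak form of Macaulay's bound.

\begin{corollary}\label{mac}
If $J$ is a homogeneous ideal and $q_j=\dim(R/J)_j$, then $q_j\geq q_i^{\,j/i}$ for $0\leq j\leq i$ whenever $i\geq1$ and $q_i\geq1$.
\end{corollary}

\begin{lemma}\label{log}
Let $k$ be infinite, let $A$ be level of socle degree $e$, and let $1\leq i\leq e-1$. There are positive integers $c,w$ such that
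$$cw\geq\frac{h_i}{1+\ln h_i}\qquad\text{and}\qquad h_j\geq B_j(i;c,w)\quad(1\leq j\leq e).$$
\end{lemma}

\begin{proof}
We use the notation of Theorem \ref{ghms}. The numbers $\dim(R/J_\beta)_{e-i}$ add up to $h_i$. List the nonzero ones as $w_1\geq w_2\geq\cdots$; there are at most $h_i$ of them. Choose $c$ maximizing $cw_c$, and put $w=w_c$. Since $w_p\leq cw/p$ for all $p$, we get $h_i\leq cw(1+\ln h_i)$.

Let $T$ be a set of $c$ indices $\beta$ with $\dim(R/J_\beta)_{e-i}\geq w$. Theorem \ref{ghms} and Corollary \ref{mac} give
$$h_j\geq\sum_{\beta\in T}\dim(R/J_\beta)_{e-j}\geq c\,w^{(e-j)/(e-i)}\qquad(i\leq j\leq e).$$
In particular $h_i\geq cw$, so Corollary \ref{mac} gives $h_j\geq(cw)^{j/i}$ for $j\leq i$. Thus $h_j\geq L_j$ for all $j$.

As $k$ is infinite, there is a subspace $W\subseteq R_{e-i}$ of dimension $w$ such that $W\cap J_\beta=0$ for all $\beta\in T$. Since $I\subseteq J_\beta$, we may regard $W$ as a subspace of $A_{e-i}$. Hence $h_{e-i}\geq w$, and Corollary \ref{mac} gives $h_j\geq L'_j$ for $j\leq e-i$.

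Let $g\in W$ be nonzero. For $\beta\in T$, the form $g\circ F_\beta$ lies in $M^{(\beta)}$ but not in $M^{(\beta-1)}$. So these $c$ forms are linearly independent. The ideal $gA$ is isomorphic to $R/(I:g)$, which corresponds to the module $g\circ M$. Therefore
$$\dim gA_i=\dim(g\circ M_e)\geq c.$$
It follows that every nonzero subspace $Z\subseteq W$ satisfies $\dim R_iZ\geq c\geq(c/w)\dim Z$ in $A$. Theorem \ref{plu}, with $\kappa=(c/w)^{1/i}$, now gives
$$h_{e-i+a}\geq w\,(c/w)^{a/i}\qquad(0\leq a\leq i).$$
This is the inequality $h_j\geq L'_j$ for $j\geq e-i$.
\end{proof}

\begin{theorem}\label{nec}
Every level $h$-vector is $1$-admissible.
\end{theorem}

\begin{proof}
Extending scalars, we may assume that $k$ is infinite. For $i=e$ the required inequalities are Corollary \ref{mac}, so let $i<e$.

For $p\geq1$, consider the Segre power $\bigoplus_jA_j^{\otimes p}$. It is a standard graded algebra with $h$-vector $(h_j^p)$. It is level: for $j<e$ the map $A_j\to\mathrm{Hom}(A_1,A_{j+1})$ is injective, and so is its $p$-th tensor power.

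Apply Lemma \ref{log} to this algebra, and let $c_p,w_p$ be the $p$-th roots of the resulting integers. Then $h_j\geq B_j(i;c_p,w_p)$ for all $j$, and
$$h_i\,(1+p\ln h_i)^{-1/p}\leq c_pw_p\leq h_i.$$
The pairs $(c_p,w_p)$ lie in the compact set $[1,h_i]^2$. Any limit point $(c,w)$ satisfies $cw=h_i$ and $h_j\geq B_j(i;c,w)$ for all $j$.
\end{proof}

We turn to the converse. The first step is to construct forms whose derivatives follow the two broken lines.

\begin{defrem}\label{block}
Fix $i,c,w$ as in Definition-Remark \ref{adm}. Put
$$U=\{1,\dots,i\},\quad U'=\{i+1,\dots,e\},\quad n=\lceil c^{1/i}\rceil,\quad m=\lceil w^{1/(i(e-i))}\rceil,$$
with $m=1$ if $i=e$. A {\it label} is a pair $(\beta,\gamma)$, where
$$\beta=(\beta_p)\in\{1,\dots,n\}^U,\qquad\gamma=(\gamma_{pq})\in\{1,\dots,m\}^{U\times U'}.$$
There are $n^im^{i(e-i)}\geq cw$ labels, and each has at most $e^2$ coordinates. Write $\gamma_{p\bullet}$ for a row of $\gamma$ and $\gamma_{\bullet q}$ for a column. To each label we attach the monomial
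$$\mu_{\beta,\gamma}=\prod_{p\in U}y_{p,\beta_p,\gamma_{p\bullet}}\ \prod_{q\in U'}z_{q,\gamma_{\bullet q}},$$
where different subscripts denote different variables. We call the first subscript of a variable its {\it position}. For a set $\Omega$ of labels, let $M^\Omega$ be the module generated by the forms
$$F_\beta^\Omega=\sum_{\gamma:\,(\beta,\gamma)\in\Omega}\mu_{\beta,\gamma}.$$
Each monomial has exactly one variable in each position. Hence
$$M_j^\Omega=\bigoplus_{P\subseteq\{1,\dots,e\},\ |P|=j}M^\Omega(P),$$
where $M^\Omega(P)$ is spanned by the contractions that remove one variable in each position outside $P$.

A {\it box} is a set of labels that is a Cartesian product of sets of values of the coordinates. An initial segment of a lexicographically ordered product of $d$ finite sets is a disjoint union of at most $d$ boxes.
\end{defrem}

\begin{lemma}\label{count}
Let $C=e^22^{e^2+e}$, and let $\Omega$ be a set of labels.
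\begin{itemize}
\item[(a)] $\dim M^\Omega(U)=|\Omega|$. If $i<e$, then $\dim M^\Omega(U')$ is the number of different $\gamma$ occurring in $\Omega$.
\item[(b)] Adding one label to $\Omega$ changes each $\dim M_j^\Omega$ by at most $2^e$.
\item[(c)] Suppose that $\Omega$ is a disjoint union of at most $e^2$ boxes. Given $P\neq\emptyset$, put $\xi=|P\cap U|/i$ and $\eta=|P\cap U'|/(e-i)$, with $\eta=0$ if $i=e$. Then
$$\dim M^\Omega(P)\leq2^{-e}C\,c^\xi w^{\xi+\eta-2\xi\eta},\qquad c^\xi w^{\xi+\eta-2\xi\eta}\leq B_{|P|}(i;c,w).$$
In particular, $\dim M_j^\Omega\leq C\,B_j(i;c,w)$ for $1\leq j\leq e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $z$-part of $\mu_{\beta,\gamma}$ determines $\gamma$, and its $y$-part determines $(\beta,\gamma)$. So $M^\Omega(U)$ is spanned by the $y$-parts of the monomials with labels in $\Omega$, and $M^\Omega(U')$ by their $z$-parts.

(b) Each of the two modules is contained in the sum of the other one and the module generated by the new monomial. The latter has dimension $2^e$.

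(c) First let $\Omega$ be a box. Contract $F^\Omega_\beta$ by one variable in each position outside $P$. This fixes every $\gamma_{pq}$ with $p\notin P$ or $q\notin P$. If the result is nonzero, it is the sum, over all the allowed values of the $\gamma_{pq}$ with $p,q\in P$, of the product of the variables in the positions of $P$. It is therefore determined by the $\beta_p$ with $p\in P\cap U$, and by the $\gamma_{pq}$ for which exactly one of $p,q$ lies in $P$. So
$$\dim M^\Omega(P)\leq n^{i\xi}\,m^{i(e-i)(\xi(1-\eta)+(1-\xi)\eta)}\leq2^{e^2}c^\xi w^{\xi+\eta-2\xi\eta}.$$
For a disjoint union of boxes, $M^\Omega$ is contained in the sum of the modules of the boxes. This proves the first inequality.

The second one is clear for $i=e$. For $i<e$, consider the segment $i\xi+(e-i)\eta=|P|$ in the unit square. Along it, $\eta$ is a decreasing linear function of $\xi$. Since $w\geq1$, the function $\xi\ln c+(\xi+\eta-2\xi\eta)\ln w$ is convex there, and it is largest at an endpoint. At an endpoint with $\eta=0$ or $\xi=1$ its value is $\ln L_{|P|}$. At an endpoint with $\xi=0$ or $\eta=1$ its value is $\ln L'_{|P|}$.
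\end{proof}

Let $M$ and $M'$ be generated by lists of forms $(F_\beta)$ and $(F'_\beta)$ of degree $e$, in disjoint sets of variables. We combine them in two ways.
\begin{itemize}
\item Their {\it sum} is generated by both lists together. Its dimension in degree $j$ is $\dim M_j+\dim M'_j$, for $1\leq j\leq e$.
\item Their {\it fusion} is generated by the forms $F_\beta+F'_\beta$, the shorter list being completed by zeros. Its dimension in degree $j$ is $\dim M_j+\dim M'_j$ for $1\leq j\leq e-1$, because a monomial of positive degree annihilates at least one of $F_\beta$ and $F'_\beta$.
\end{itemize}
The next lemma allows us to correct bounded errors.

\begin{lemma}\label{gadget}
Let $e\geq2$ and $D\geq1$.
\begin{itemize}
\item[(a)] There is $v\in\mathbb N^e$ such that $(1,v+d)$ is level for all $d\in\mathbb Z^e$ with $\max_j|d_j|\leq D$.
\item[(b)] For each $t\geq2$ there is $v\in\mathbb N^{e-1}$ such that $(1,v+d,t)$ is level for all $d\in\mathbb Z^{e-1}$ with $\max_j|d_j|\leq D$.
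\end{itemize}
In both cases $v$ is independent of the field.
\end{lemma}

\begin{proof}
Let $b^p=\left(\binom p1,\dots,\binom pe\right)$. The vectors $b^1,\dots,b^e$ form a basis of $\mathbb Z^e$, since their matrix is unitriangular. One squarefree monomial of degree $e$ generates a module of dimensions $b^e$ in the positive degrees. Two such monomials with exactly $p<e$ common variables generate a module of dimensions $2b^e-b^p$.

Hence every $d\in\mathbb Z^e$ can be written as $d^+-d^-$, where $d^+$ and $d^-$ are the dimension vectors of (possibly empty) sums of these modules. Put $v=b^e+\sum_dd^-$, where $d$ runs over the finitely many vectors in the statement. Then each $v+d$ is the dimension vector of a nonempty sum of these modules. This proves (a).

For (b), drop the last coordinate and use fusions instead of sums. Replace the summand $b^e$ in $v$ by $(t,\dots,t)$, which is the dimension vector of the module generated by $y_1^e,\dots,y_t^e$. All the resulting fusions have exactly $t$ linearly independent generators.
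\end{proof}

We can now prove the result stated in the Introduction.

\begin{theorem}[Main Theorem]\label{mainthm}
For every $e\geq2$ there is a constant $K=K(e)$ such that the following hold over every field, for every sequence of positive integers $h=(1,h_1,\dots,h_e)$.
\begin{itemize}
\item[(i)] If $h$ is level, then $h$ is $1$-admissible.
\item[(ii)] If $h$ is $1$-admissible, then there is a level $h$-vector $h'$ of type $h_e$ with $h_j\leq h'_j\leq Kh_j$ for all $j$.
\item[(iii)] If $h$ is $K$-admissible, then $h$ is level.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{nec}. Let $v$ be given by Lemma \ref{gadget}(a) for $D=e2^e$, and put
$$K=2\max\{eC,v_1,\dots,v_e\}.$$

In (ii) and (iii), choose for each $i$ a factorization $h_i=c_iw_i$ as in the definition of admissibility. Perform the construction of Definition-Remark \ref{block} for each triple $(i,c_i,w_i)$, in separate variables. Order the labels lexicographically, with the coordinates of $\beta$ first. For $0\leq\ell\leq h_i$, let $M^{i,\ell}$ be the module given by the first $\ell$ labels. By Lemma \ref{count},
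\begin{equation}\label{path}
\dim M^{i,\ell}_i\geq\ell,\qquad\dim M_j^{i,\ell}\leq C\,B_j(i;c_i,w_i)\quad(1\leq j\leq e).
\end{equation}

(ii) We have $c_i=B_e(i;c_i,w_i)\leq h_e$. Each $\beta$ occurs in at least $w_i$ labels, so the first $h_i$ labels involve at most $\lceil c_i\rceil\leq h_e$ values of $\beta$. Thus $M^{i,h_i}$ has at most $h_e$ generators, and $M^{e,h_e}$ is generated by exactly $h_e$ distinct monomials. The fusion of $M^{1,h_1},\dots,M^{e,h_e}$ therefore defines a level algebra of type $h_e$. By (\ref{path}), its $h$-vector satisfies $h_j\leq h'_j\leq eCh_j$.

(iii) Every $h_j$ with $j\geq1$ is at least $K$, so $h_j-v_j\geq h_j/2$. Let $f^i:[0,h_i]\to\mathbb R^e$ be the piecewise linear function whose value at an integer $\ell$ is $(\dim M_j^{i,\ell})_{1\leq j\leq e}$. On $\prod_i[0,h_i]$, define
$$f(\lambda)=\sum_{i=1}^ef^i(\lambda_i)+v-(h_1,\dots,h_e).$$
If $\lambda_j=h_j$, then $f_j(\lambda)\geq0$ by (\ref{path}). If $\lambda_j=0$, then $f^j(\lambda_j)=0$. In this case (\ref{path}) and $K$-admissibility give
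$$f_j(\lambda)\leq(e-1)\,C\,h_j/K-h_j/2\leq0.$$
By Theorem \ref{pm}, $f$ vanishes at some point $\lambda$. Put $\ell_i=\lfloor\lambda_i\rfloor$. By Lemma \ref{count}(b),
$$(h_1,\dots,h_e)=\sum_{i=1}^ef^i(\ell_i)+(v+d)$$
for an integer vector $d$ with $\max_j|d_j|\leq e2^e$. Take the sum of the modules $M^{i,\ell_i}$ and of a module realizing $(1,v+d)$. It is generated in degree $e$, and its $h$-vector is $h$.
\end{proof}

A first consequence is that the entries of a level $h$-vector can be prescribed freely within a wide range.

\begin{corollary}\label{narrow}
Let $K=K(e)$. Every sequence of positive integers $(1,h_1,\dots,h_e)$ such that
$$\min_{j\geq1}h_j\ \geq\ K\,\big(\max_{j\geq1}h_j\big)^{(e-1)/e}$$
is level. The exponent $(e-1)/e$ cannot be lowered.
\end{corollary}

\begin{proof}
Take $c=h_i^{i/e}$ and $w=h_i^{(e-i)/e}$. The definition gives $B_j(i;c,w)\leq h_i^{(e-1)/e}$ for all $j\neq i$, so $h$ is $K$-admissible. The last assertion holds because every $h$-vector satisfies $h_{e-1}\geq h_e^{(e-1)/e}$.
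\end{proof}

\begin{corollary}\label{cone}
Let $\Gamma_e\subseteq\mathbb R^e$ be the set of vectors $\ln h=(\ln h_1,\dots,\ln h_e)$, where $h$ runs over the $1$-admissible real sequences. Then $\Gamma_e$ is a rational polyhedral cone with nonempty interior, and it contains $\ln h$ for every level $h$-vector $h$. Moreover:
\begin{itemize}
\item[(a)] A sequence of positive integers $h$ is level if $\ln h+[-\ln K,\ln K]^e\subseteq\Gamma_e$.
\item[(b)] Let $a_1,\dots,a_e$ be real numbers. The product $\prod_jh_j^{a_j}$ is bounded away from zero on the level $h$-vectors of socle degree $e$ if and only if $\sum_ja_j\alpha_j\geq0$ for all $\alpha\in\Gamma_e$. In that case the product is always at least $1$.
\end{itemize}
\end{corollary}

\begin{proof}
For each $i$, the condition of Definition-Remark \ref{adm} is a system of homogeneous linear inequalities, with rational coefficients, in $\ln h$ and $\ln w$. So $\Gamma_e$ is an intersection of projections of rational polyhedral cones. By the computation in Corollary \ref{narrow}, it contains a neighborhood of $(1,\dots,1)$. It contains the logarithms of the level $h$-vectors by Theorem \ref{nec}.

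In (a), fix $i$ and divide all the entries $h_j$ with $j\neq0,i$ by $K$. The resulting sequence is $1$-admissible, and its factorization of $h_i$ is the one required for the $K$-admissibility of $h$.

In (b), suppose that $\sum_ja_j\alpha_j<0$ for some $\alpha\in\Gamma_e$. We may take $\alpha$ in the interior. By (a), the sequence $h_j=\lceil N^{\alpha_j}\rceil$ is level for large $N$, and the product tends to zero. The remaining assertions follow from $\ln h\in\Gamma_e$.
\end{proof}

\begin{example}\label{small}
For $e=3$, a sequence of positive integers is $1$-admissible if and only if
$$h_2\leq h_1^2,\quad h_3^2\leq h_2^3,\quad h_1^2\leq h_2^3,\quad h_1\leq h_2h_3,\quad h_2\leq h_1h_3.$$
For $e=4$ the conditions are
$$h_2\leq h_1^2,\quad h_3^2\leq h_2^3,\quad h_4^3\leq h_3^4,\quad h_1\leq h_3h_4,\quad h_3\leq h_1h_4,$$
$$h_1^3\leq h_2^3h_3,\quad h_1^3\leq h_3^5,\quad h_2\leq h_3^2.$$
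In both cases one checks this by taking $w=\min\{h_i,h_{e-i}\}$.
\end{example}

\begin{example}
Let $p,q\geq1$ and $i=p+q<e$. Then $L'_{e-p}L'_{e-q}=cw$, so every level $h$-vector satisfies
$$h_{p+q}\leq h_{e-p}\,h_{e-q},$$
whatever its type. Over $\mathbb C$, this particular inequality also follows from an inequality between the flattening ranks of a tensor, conjectured in [CHLW] and proved in [SCSH].

For instance, $(1,N^5,N^9,N^8,N^4,N^4)$ is not level for any $N>1$, since $h_2>h_4^2$. For large $N$ it satisfies Macaulay's bound and Stanley's inequalities. It also satisfies all the conditions of Definition-Remark \ref{adm} except those given by $L'_j$ for $j>e-i$: take $(c,w)=(N,N^4)$, $(N,N^8)$, $(1,N^8)$, $(1,N^4)$ for $i=1,2,3,4$. These remaining conditions are the ones supplied by Theorem \ref{plu}.
\end{example}

We now fix the type, which may be as small as 2. For $1\leq i,j\leq e-1$, put
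$$\tau(i,j)=\min\left\{\frac ji,\ \frac{e-j}{e-i}\right\}.$$
Note that $B_j(i;1,w)=\max\{w^{\tau(i,j)},w^{\tau(e-i,j)}\}$.

\begin{theorem}\label{fixed}
Let $e\geq3$ and $t\geq2$, and let $h=(1,h_1,\dots,h_{e-1},t)$ be a sequence of positive integers. Let $i$ and $j$ run over $1,\dots,e-1$.
\begin{itemize}
\item[(i)] If $h$ is level, then $h_j\leq t\,h_{e-j}$ and $h_j\geq h_i^{\tau(i,j)}$.
\item[(ii)] For every $\varepsilon\in(0,1)$ there is a constant $K'=K'(e,t,\varepsilon)$ with the following property. If $h_j\leq(t-\varepsilon)h_{e-j}$ for all $j$, and $h_j\geq K'h_i^{\tau(i,j)}$ for all $i\neq j$, then $h$ is level.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $h_i=cw$ be the factorization given by Theorem \ref{nec}. Then $c\leq t$, $w\leq h_{e-i}$, and $h_j\geq L_j\geq(cw)^{\tau(i,j)}$.

(ii) Put $\delta=\varepsilon/(2t)$. The hypotheses imply that every $h_j$ is at least $K'$. For each $i\leq e-1$, perform the construction of Definition-Remark \ref{block} with $c=t^i$ and $w=h_i$, in separate variables; thus $n=t$. For $0\leq\ell\leq h_i$, let $\Omega$ consist of the labels in which $\beta$ is one of $(1,1,\dots,1),(2,1,\dots,1),\dots,(t,1,\dots,1)$ and $\gamma$ is one of the first $\ell$ matrices in lexicographic order. The module $M^{i,\ell}=M^\Omega$ is generated by $t$ forms.

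By Lemma \ref{count}(a), the set $P=U$ contributes $t\ell$ to its dimension in degree $i$, and $P=U'$ contributes $\ell$ in degree $e-i$. Let $E^i_j(\ell)$ be the contribution of all the other sets $P$ in degree $j$. For these sets,
$$\xi+\eta-2\xi\eta=1-\xi\eta-(1-\xi)(1-\eta)\leq1-1/e.$$
So Lemma \ref{count}(c) gives the following bounds. If $j\in\{i,e-i\}$, then
$$E^i_j(\ell)\leq Ct^e\,h_i^{1-1/e}\leq Ct^{e+1}K'^{-1/e}h_j.$$
If $j\notin\{i,e-i\}$, then, using $h_i\leq th_{e-i}$,
$$E^i_j(\ell)\leq Ct^e\,B_j(i;1,h_i)\leq Ct^{e+1}K'^{-1}h_j.$$

Extend each $E^i_j$ piecewise linearly to $[0,h_i]$, and put $E_j(\lambda)=\sum_iE^i_j(\lambda_i)$. Let $v$ be given by Lemma \ref{gadget}(b) for $D=et2^e$. If $K'$ is large enough in terms of $e$, $t$ and $\varepsilon$, then
\begin{equation}\label{err}
0\leq E_j(\lambda)\leq\delta h_j,\qquad v_j+D\leq\delta h_j
\end{equation}
for all $j$ and all $\lambda\in\prod_i[0,h_i]$. Define
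$$g_j(\lambda)=h_j-v_j-E_j(\lambda),\qquad\Psi_j(\lambda)=\frac{t\,g_j(\lambda)-g_{e-j}(\lambda)}{t^2-1}.$$
We have $(1-2\delta)h_j\leq g_j\leq h_j$. Hence
$$t\,g_j-g_{e-j}\geq(t-\varepsilon)h_j-h_{e-j}\geq0,\qquad\Psi_j\leq\frac{t\,h_j}{t^2-1}\leq h_j.$$
So $\Psi$ maps $\prod_i[0,h_i]$ into itself, and by Brouwer's theorem it has a fixed point $\lambda$. At this point,
$$t\lambda_j+\lambda_{e-j}+E_j(\lambda)=h_j-v_j\qquad(1\leq j\leq e-1).$$
The left-hand side is the piecewise linear interpolation of $\sum_i\dim M^{i,\ell_i}_j$.

Put $\ell_i=\lfloor\lambda_i\rfloor$. Passing from $\ell$ to $\ell+1$ adds $t$ labels. By Lemma \ref{count}(b), we get $h_j=\sum_i\dim M_j^{i,\ell_i}+v_j+d_j$ for integers $d_j$ with $|d_j|\leq D$. The fusion of the modules $M^{i,\ell_i}$ and of a module realizing $(1,v+d,t)$ has $h$-vector $h$.
\end{proof}

\begin{remark}
Let $A$ be the algebra just constructed, and let $H$ be the $h$-vector of any level quotient of $A$ of type $c<t$ and socle degree $e$. The quotient corresponds to $c$ linear combinations of the $t$ generators. For these, the contribution of $P=U$ in $M^{u,\ell_u}$ is at most $c\ell_u$. By (\ref{err}), for $1\leq u\leq e-1$,
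$$H_u\leq c\ell_u+\ell_{e-u}+2\delta h_u.$$
Since $h_u\geq t\ell_u+\ell_{e-u}$ and $h_{e-u}\geq t\ell_{e-u}+\ell_u$, this gives
$$H_u\leq\frac{(t-c)h_{e-u}+(ct-1)h_u}{t^2-1}+\varepsilon h_u.$$
Thus, for every $h$-vector covered by Theorem \ref{fixed}(ii), the bound of Theorem \ref{za} cannot be improved by more than $\varepsilon h_u$.
\end{remark}

Next we answer Zanello's question on the next to last entry, up to a constant. The assumption on $t$ below only says that there are $t$ independent forms of degree $e$ in $r$ variables.

\begin{theorem}\label{next}
Let $e\geq3$, $r\geq1$ and $1\leq t\leq\binom{r+e-1}{e}$, and put
$$a_0=\max\left\{\frac rt,\ \ r^{\frac{e-1}{2e-3}},\ \ t^{\frac{e-1}e}\right\}.$$
Every level $h$-vector $(1,r,\dots,a,t)$ of socle degree $e$ has $a\geq a_0$, and there is one with $a\leq(2e)^ea_0$.
\end{theorem}

\begin{proof}
Theorem \ref{nec}, for $i=1$, gives $r=cw$ with $c\leq t$, $w\leq a$ and $cw^{1/(e-1)}\leq a$. Hence $r\leq ta$ and $r\leq a^{1+(e-2)/(e-1)}$. Together with Corollary \ref{mac}, this shows that $a\geq a_0$.

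For the construction, let $m=\lceil e\,a_0^{1/(e-1)}\rceil\leq2e\,a_0^{1/(e-1)}$, and let $N_s=\binom{m+s-1}s$. For $s\leq e$ we have $(m/e)^s\leq N_s\leq m^s$. Therefore
$$a_0\leq N_{e-1}\leq(2e)^{e-1}a_0,\qquad N_e\geq t.$$
If $r\leq m$, take any $t$-dimensional space of forms of degree $e$ in $y_1,\dots,y_r$ that contains $y_1^e+\dots+y_r^e$. It gives codimension $r$ and $a\leq N_{e-1}$.

Now let $r>m$, and put $p=\lceil(r-m)/N_{e-1}\rceil\leq\lceil r/a_0\rceil\leq t$. Choose $r-m$ distinct pairs $(\beta,\mu)$, where $1\leq\beta\leq p$ and $\mu$ is a monomial of degree $e-1$ in $y_1,\dots,y_m$. Introduce a new variable $z_{\beta,\mu}$ for each chosen pair. Let $G_1=y_1^e+\dots+y_m^e,G_2,\dots,G_t$ be linearly independent forms of degree $e$ in $y_1,\dots,y_m$. Let $M$ be generated by the $t$ linearly independent forms
$$F_\beta=G_\beta+\sum_\mu z_{\beta,\mu}\,\mu.$$

Each $y_l$ lies in $M_1$. Indeed, if the pair $(1,y_l^{e-1})$ was chosen, contract $F_1$ by $z_{1,y_l^{e-1}}\,y_l^{e-2}$; otherwise contract it by $y_l^{e-1}$. Contracting $F_\beta$ by $\mu$ gives $z_{\beta,\mu}$ plus a linear form in the $y_l$. So $\dim M_1=r$.

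Modulo forms in the $y_l$ alone, $M_{e-1}$ is spanned by the contractions of $F_1,\dots,F_p$ by the $y_l$. Since $r\leq a_0^{2-1/(e-1)}$, we obtain
$$a\leq N_{e-1}+pm\leq N_{e-1}+m+\frac{rm}{a_0}\leq\big((2e)^{e-1}+4e\big)a_0\leq(2e)^ea_0.\qedhere$$
\end{proof}

Finally, we extend the classification to arbitrary socle-vectors. Write $B^{(d)}_j$ for the function $B_j$ computed with $d$ in place of $e$.

\begin{corollary}\label{socle}
Let $h=(1,h_1,\dots,h_e)$ be a sequence of positive integers, and let $s=(0,s_1,\dots,s_e)$ be a sequence of non-negative integers. Consider the following conditions.
\begin{itemize}
\item[(a)] $s_j\leq h_j$ and $h_j\geq h_i^{j/i}$ for $1\leq j\leq i\leq e$.
\item[(b)] For each $i\in\{1,\dots,e\}$ there are $d\in\{i,\dots,e\}$ and $c,w\geq1$ (with $w=1$ if $d=i$) such that $c\leq s_d$, $cw\geq h_i/e$, and $h_j\geq B_j^{(d)}(i;c,w)$ for $1\leq j\leq d$.
\end{itemize}
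The $h$-vector and socle-vector of any standard graded artinian algebra satisfy (a) and (b). Conversely, if (a) and (b) hold, then there is an algebra with socle-vector $s$ whose $h$-vector $h'$ satisfies $h_j/e\leq h'_j\leq2eCh_j$ for all $j$.
\end{corollary}

\begin{proof}
Let $M$ correspond to an algebra with $h$-vector $h$ and socle-vector $s$. Condition (a) follows from Corollary \ref{mac}. Write $M=\sum_dM^d$, where $M^d$ is generated by the $s_d$ minimal generators of degree $d$. For each $i$, some $d\geq i$ satisfies $\dim M^d_i\geq h_i/e$. Theorem \ref{nec}, applied to $M^d$, gives (b).

Conversely, for each $i$ take the module of Definition-Remark \ref{block}, in degree $d$, given by the first $\lceil cw\rceil$ labels for the triple $(i,c,w)$ in (b). As in the proof of the Main Theorem, it has at most $\lceil c\rceil\leq s_d$ generators. For each $d$ with $s_d>0$, take also the module given by the first $s_d$ labels for the triple $(d,s_d,1)$, in degree $d$. Use separate variables for all of these modules.

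For each $d$, fuse the modules generated in degree $d$. This gives $s_d$ linearly independent forms of degree $d$. Forms of different degrees involve different variables, so all these forms together minimally generate a module with socle-vector $s$. We have used at most $2e$ modules. By (a), (b) and Lemma \ref{count}, each has dimension at most $Ch_j$ in degree $j$. The one chosen for $i$ has dimension at least $h_i/e$ in degree $i$. The bounds on $h'$ follow.
\end{proof}

\section*{References}

\noindent
[BRST] G. Blekherman, A. Raymond, M. Singh and R.R. Thomas: {\it Tropicalization of graph profiles}, Trans. Amer. Math. Soc. 375 (2022).

\noindent
[Bo] M. Boij: {\it Graded Gorenstein Artin algebras whose Hilbert functions have a large number of valleys}, Comm. Algebra 23 (1995), 97--103.

\noindent
[CHLW] J. Cadney, M. Huber, N. Linden and A. Winter: {\it Inequalities for the ranks of multipartite quantum states}, Linear Algebra Appl. 452 (2014), 153--171.

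\noindent
[GHMS] A.V. Geramita, T. Harima, J. Migliore and Y.S. Shin: {\it The Hilbert function of a level algebra}, Mem. Amer. Math. Soc. 186 (2007), No. 872.

\noindent
[Ia] A. Iarrobino: {\it Hilbert functions of Gorenstein algebras associated to a pencil of forms}, arXiv:math/0412361.

\noindent
[Ia2] A. Iarrobino: {\it Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337--378.

\noindent
[IK] A. Iarrobino and V. Kanev: {\it Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer (1999).

\noindent
[Le] C. Lecouvey: {\it Pl\"unnecke and Kneser type theorems for dimension estimates}, Combinatorica 34 (2014), 331--358.

\noindent
[MNZ] J. Migliore, U. Nagel and F. Zanello: {\it Bounds and asymptotic minimal growth for Gorenstein Hilbert functions}, J. Algebra 321 (2009); arXiv:0801.1569.

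\noindent
[Mi] C. Miranda: {\it Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) 3 (1940), 5--7.

\noindent
[Pe] G. Petridis: {\it Pl\"unnecke's inequality}, Combin. Probab. Comput. 20 (2011), 921--938.

\noindent
[Pe2] G. Petridis: {\it New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.

\noindent
[Pl] H. Pl\"unnecke: {\it Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. 243 (1970), 171--183.

\noindent
[So] J. S\"oderberg: {\it Graded Betti numbers and $h$-vectors of level modules}, preprint (2006).

\noindent
[SCSH] Z. Song, L. Chen, Y. Sun and M. Hu: {\it A complete picture of the four-party linear inequalities in terms of the $0$-entropy}, IEEE Trans. Inform. Theory 69 (2023).

\noindent
[St] R. Stanley: {\it Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\noindent
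[St2] R. Stanley: {\it Combinatorics and Commutative Algebra}, second edition, Birkh\"auser (1996).

\noindent
[Za] F. Zanello: {\it Partial derivatives of a generic subspace of a vector space of forms: quotients of level algebras of arbitrary type}, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0502466.

\noindent
[Za2] F. Zanello: {\it A non-unimodal codimension 3 level $h$-vector}, J. Algebra 305 (2006), 949--956.

\end{document}
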